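\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\perfd}{\mathrm{perfd}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
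\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{para}{9pt}{4pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}
\numberwithin{equation}{thm}

\begin{document}

\title{The St\"uckrad--Vogel inequality for complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
St\"uckrad and Vogel conjectured, and Klein--Ma--Quy--Smirnov--Yao proved, that in a formally equidimensional local ring $R$ the colength of an ideal is at most a fixed multiple of its multiplicity. We show, in every characteristic, that the same holds for all finite free complexes of length $\dim R$ with finite length homology: the total length of the homology is at most a fixed multiple of the Dutta multiplicity. This is a uniform version of the new intersection theorem and of the positivity of Dutta multiplicities. We use it to answer a question of the same authors about flat base change: the St\"uckrad--Vogel constant stays bounded over all flat local extensions with a Cohen--Macaulay closed fiber, whereas for general fibers no bound of the requested kind exists.
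\end{abstract}

\maketitle
\tableofcontents

\section{Length as an approximation to multiplicity}

Over a ring that is not Cohen--Macaulay, the length of an intersection may exceed its multiplicity. The following theorem, conjectured by St\"uckrad and Vogel \cite{SV96}, limits the excess to a bounded factor.

\begin{thm}[{\cite[Theorem A]{KMQSY}}]\label{SV}
For a nonzero finite module $M$ over a Noetherian local ring $(R,\fm)$ such that the support of $\widehat M$ is equidimensional,
\[
n(M):=\sup_{\sqrt I=\fm}\ \frac{\ell(M/IM)}{e(I,M)}<\infty .
\]
\end{thm}

Klein, Ma, Quy, Smirnov, and Yao also showed that $n(M)$ does not decrease under a flat local extension, and they left the opposite direction open.

\begin{prob}[{\cite[\S2.1]{KMQSY}}]\label{problem}
For a flat local map $R\to R'$, bound $n(M\otimes_RR')$ in terms of $n(M)$ and $n(R'/\fm R')$.
\end{prob}

Their proof of Theorem \ref{SV} gives no bound that is independent of $R'$, even for a fixed $M$ and a Cohen--Macaulay $R'/\fm R'$: its constants involve the dimension of $R'$ and uniform Artin--Rees numbers of quotients of $R'$. One may try to remove this dependence by presenting $R'$ as a quotient of a flat $R$-algebra with a regular closed fiber. Over the latter, however, a Koszul complex of $R'$ is no longer a Koszul complex. All that survives is that it is short in the following sense.

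\begin{defn}\label{short}
A complex $F$ over a Noetherian local ring $R$ of dimension $d$ is \emph{short} if it has the form
\[
0\to F_d\to\dots\to F_1\to F_0\to0
\]
with the $F_i$ finite free and the $H_i(F)$ of finite length.
\end{defn}

For a short complex, the role of the multiplicity is played by the \emph{Dutta multiplicity} $\chi_\infty(F)\in\bQ$, which we review in \S\ref{dutta}.

\begin{eg}
The Koszul complex of a system of parameters $y$ is short, and its Dutta multiplicity is $e(y,R)$. If $R$ has characteristic $p>0$ and Frobenius $\varphi$, then every short $F$ satisfies
\[
\chi_\infty(F)=\lim_{e\to\infty}p^{-ed}\,\chi(\varphi^{e*}F).
\]
\end{eg}

Our main theorem extends the St\"uckrad--Vogel inequality to all short complexes, with a constant that does not depend on the ranks of their terms.

\begin{thm}[Theorem \ref{main-pf}, Corollary \ref{dutta-pf}, Proposition \ref{converse}]\label{main}
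For a Noetherian local ring $R$, the following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item the completion $\widehat R$ is equidimensional;
\item there is a $c>0$ such that $\ell(H_0(F))\le c\cdot\chi_\infty(F)$ for every short complex $F$;
\item for every finite $R$-module $M$ there is a $c>0$ such that
\[
\sum_i\ell(H_i(F\otimes_RM))\le c\cdot\chi_\infty(F)\quad\text{for every short complex }F.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Under (i), we also show that $\chi_\infty(F)$ and the $\ell(H_i(F))$ are bounded by a fixed multiple of $\ell(H_0(F))$, see Theorem \ref{higher} and \eqref{dutta-formula}. This is a quantitative form of the new intersection theorem: a nonexact short $F$ with $F_d=0$ would yield short complexes $F\oplus F[1]^{\oplus a}$ with a fixed $H_0$ and unbounded homology. We use big Cohen--Macaulay modules, so we do not obtain a new proof of that theorem.
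\end{rem}

Our constants come from finitely many prime filtrations, so they persist under base change. This gives the following answer to Problem \ref{problem}.

\begin{thm}[Corollary \ref{bc-pf}, Example \ref{no-bound}]\label{bc}
\hfill
\begin{enumerate}[label={\upshape(\alph*)}]
\item For $R$ and $M$ as in Theorem \ref{SV}, there is a $c>0$ such that
\[
n(M\otimes_RR')\le c
\]
for every flat local map $R\to R'$ of Noetherian local rings with $R'/\fm R'$ Cohen--Macaulay.
\item For general closed fibers, no function of $n(M)$ and $n(R'/\fm R')$ bounds $n(M\otimes_RR')$, even when $M=R$ is a discrete valuation ring.
\end{enumerate}
\end{thm}

In (a), the dimension and the multiplicity of the fiber are arbitrary. The constant depends on $M$, and we do not know whether it may be chosen to depend only on the number $n(M)$.

In terms of intersections in a regular ambient space, Theorem \ref{SV} compares length with multiplicity when a fixed subscheme meets a varying complete intersection. The latter may now be any Cohen--Macaulay subscheme.

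\begin{cor}[\S\ref{serre-pf}]\label{serre}
For a regular local ring $Q$ and a nonzero finite $Q$-module $N$ with equidimensional support, there is a $c>0$ such that
\[
\sum_i\ell(\Tor_i^Q(M,N))\le c\cdot\sum_i(-1)^i\ell(\Tor_i^Q(M,N))
\]
for every finite Cohen--Macaulay $Q$-module $M$ with $\ell(M\otimes_QN)<\infty$ and $\dim M+\dim N=\dim Q$.
\end{cor}

In positive characteristic, we obtain two uniform estimates for the Frobenius.

\begin{cor}[\S\ref{frob-pf}]\label{frob}
For a Noetherian local ring $R$ of characteristic $p>0$ and dimension $d$ with $\widehat R$ equidimensional, there is a $c>0$ such that for every $e\ge0$,
\begin{enumerate}[label={\upshape(\alph*)}]
\item $p^{ed}\,\ell(C)\le c\cdot\ell(\varphi^{e*}C)$ for every $R$-module $C$ of finite length;
\item $\lvert p^{-ed}\chi(\varphi^{e*}F)-\chi_\infty(F)\rvert\le c\,p^{-e}\chi_\infty(F)$ for every short complex $F$.
\end{enumerate}
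\end{cor}

Thus, the Hilbert--Kunz multiplicity of a module is at least a fixed fraction of its length, and a single iterate of the Frobenius makes the Euler characteristics of all nonexact short complexes positive.

\begin{pp}[Previous work on lengths and multiplicities]
For Koszul complexes, the implications from (i) in Theorem \ref{main} follow from \cite{KMQSY}, and the need for equidimensionality goes back to \cite{SV96}. The arguments of \cite{KMQSY} use generic elements of ideals, integral closures, and Lech's inequality. Some of their conclusions fail for noncyclic modules, see Example \ref{quadric}. Corollary \ref{frob}~(a) holds with $c=1$ for complete intersections by \cite{Dut83}.

The inequality $\chi_\infty(F)>0$ for a nonexact short $F$ is due to Roberts in characteristic $p$ (see \cite{Rob89}) and to Kurano--Roberts \cite{KR00} in equal characteristic $0$. Iyengar--Ma--Walker \cite{IMW22} studied lower bounds of a different kind, such as $\chi_\infty(F)\ge e(R)$, which do not grow with $F$. In mixed characteristic, OpenAI \cite{OAI26} recently proved Serre's positivity conjecture, and Ma's short proof \cite{Ma26} starts by expressing Dutta multiplicities through the normalized lengths of \cite{Fal02} and \cite{CLMST}. Our \eqref{compare} is a formula of this type. We prove it in the form that we need, but we claim novelty neither for it nor for the positivity of $\chi_\infty$. What is new here is the uniform comparison with the ordinary length.
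\end{pp}

\begin{pp}[The averaging method]
Following Kurano \cite{Kur01}, we compute $\chi_\infty$ on the normal closure $S$ of a Noether normalization $A$. In residue characteristic $p$, there is an $S$-algebra $P$ that is flat over $A$ up to modules of normalized length $0$. For $C=H_0(F)$, the normalized length of $C\otimes_SP$ measures $\chi_\infty(F)$, and that of $C\otimes_AP$ measures $\ell(C)$. The main point is that a prime filtration of $S\otimes_AS$ cuts $C\otimes_AP$ into boundedly many quotients of Galois twists of $C\otimes_SP$, and that all these twists have the same normalized length. The resulting constant is explicit enough to survive reduction modulo $p$, which settles characteristic $0$. For the higher homology, we find on each integral closed subscheme of $\Spec R$ one function that annihilates an error term for all $F$ at once, and we apply Noetherian induction to its zero locus.
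\end{pp}

\begin{pp}[Notation and conventions]
Complexes are indexed homologically. We write $\ell_R$, or $\ell$, for the length over $R$, and we set $\chi_R(F):=\sum_i(-1)^i\ell_R(H_i(F))$. We let $K(x;M)$ be the Koszul complex of a sequence $x=x_1,\dots,x_d$ on a module $M$, write $H_i(x;M)$ for its homology, and set $x^t:=x_1^t,\dots,x_d^t$. For a finite extension of domains $R\subset S$, we let $[S:R]$ be the degree of the extension of fraction fields. A regular local ring $(A,\fm)$ is \emph{unramified} if it contains a field or if its residue characteristic $p$ does not lie in $\fm^2$. A \emph{Cohen--Macaulay extension} of a Noetherian local ring $(R,\fm)$ is a flat local map $R\to R'$ to a Noetherian local ring such that $R'/\fm R'$ is Cohen--Macaulay.

We will twice use \emph{Cohen factorizations} \cite[1.1]{AFH94}: a local map from a Noetherian local ring $A$ to a complete Noetherian local ring $B$ factors as $A\to A_1\twoheadrightarrow B$, where $A_1$ is complete, Noetherian, local, and flat over $A$ with a regular closed fiber. If $A$ is regular, then so is $A_1$, and a regular system of parameters of $A$ extends to one of $A_1$. In particular, $A_1$ is unramified if $A$ is.
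\end{pp}

\section{Quasi-Galois covers of regular rings}

In this section, we introduce the covers on which the averaging takes place, explain how they compute Dutta multiplicities, and determine the invariant part of their Grothendieck groups. Since we will base change them, we do not require them to be normal or even reduced.

\begin{defn}\label{qg}
Let $A$ be a Noetherian domain. A \emph{quasi-Galois cover} of $A$ of \emph{rank} $r$ and \emph{width} $\le n$ is a finite $A$-algebra $S$ of rank $r\ge1$, equipped with an action of a finite group $G$ by $A$-algebra automorphisms, for which there are $t_1,\dots,t_n\in S\otimes_AS$ and $\sigma_1,\dots,\sigma_n\in G$ with
\begin{equation}\label{width}
t_n=1\quad\text{and}\quad I_{\sigma_i}\cdot t_i\subset(t_1,\dots,t_{i-1})\quad\text{for }1\le i\le n.
\end{equation}
Here $I_\sigma\subset S\otimes_AS$ is the ideal generated by the $s\otimes1-1\otimes\sigma(s)$ with $s\in S$.
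\end{defn}

The condition \eqref{width} is stable under every base change in $A$. It gives $\prod_iI_{\sigma_i}=0$, so the graphs of the elements of $G$ cover $\Spec(S\otimes_AS)$.

\begin{eg}\label{closure}
A complete Noetherian local domain $R$ is finite over a complete, unramified regular local subring $A$ with the same residue field. Let $L$ be a normal closure of $\Frac R$ over $\Frac A$, set $G:=\Aut(L/\Frac A)$, and let $S$ be the integral closure of $A$ in $L$. Then $S$ is a local domain that is finite over $R$. Any two $A$-algebra maps from $S$ to a field differ by an element of $G$ (see \cite[V, \S2, no.~3]{Bou}), so every prime of $S\otimes_AS$ contains some $I_\sigma$. A prime filtration of $S\otimes_AS$ therefore gives \eqref{width}, and $S$ is a quasi-Galois cover of $A$.
\end{eg}

We will use the width through the following lemma.

\begin{lem}\label{average}
Let $S$ be a quasi-Galois cover of $A$ of width $\le n$, let $A'$ be an $A$-algebra, and let $P$ be an $(S\otimes_AA')$-module with an $A'$-linear action of $G$ such that $\sigma(sy)=\sigma(s)\sigma(y)$ for $s\in S$ and $y\in P$. For every $S$-module $C$, the $A'$-module $C\otimes_AP$ has a filtration with $n$ graded pieces, each of which is a quotient of $C\otimes_SP$.
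\end{lem}

\begin{proof}
We filter the $(S\otimes_AS)$-module $N:=C\otimes_AP$ by the $(t_1,\dots,t_i)N$. By \eqref{width}, the $i$-th graded piece is a quotient of $N/I_{\sigma_i}N$. The map $c\otimes y\mapsto c\otimes\sigma_i^{-1}(y)$ identifies the latter with $C\otimes_SP$.
\end{proof}

\begin{pp}[Dutta multiplicities]\label{dutta}
Let $F$ be a short complex over a complete Noetherian local ring $R$ of dimension $d$. Its localized Chern characters are maps $\ch_i(F)\colon\CH_i(R)_\bQ\to\bQ$, and the Riemann--Roch isomorphism $\tau\colon G_0(R)_\bQ\to\CH_*(R)_\bQ$ satisfies
\begin{equation}\label{RR}
\chi(F\otimes_RM)=\sum_i\ch_i(F)(\tau_i(M))
\end{equation}
for every finite $R$-module $M$, see \cite[\S18.3, \S20.1]{Ful98} and \cite{Rob98}. By definition,
\[
\chi_\infty(F):=\sum_{\dim R/\fp=d}\ell(R_\fp)\cdot\ch_d(F)([R/\fp]).
\]
For an $R$ that is not complete, $\chi_\infty(F):=\chi_\infty(F\otimes_R\widehat R)$.

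For each $\fp$ in the sum, choose $A_\fp\subset R/\fp\subset S_\fp$ as in Example \ref{closure}; on $A$ and $S$ the subscript is a label, not a localization. Kurano \cite{Kur01} observed that $S_\fp$ is a Roberts ring, that is, $\tau(S_\fp)=[S_\fp]$ in $\CH_*(S_\fp)_\bQ$. Indeed, $\tau(S_\fp)$ is $G$-invariant, the invariants of $\CH_*(S_\fp)_\bQ$ inject into $\CH_*(A_\fp)_\bQ$, and the latter is concentrated in dimension $d$. By pushing forward to $R/\fp$ and applying \eqref{RR} there, we get
\begin{equation}\label{dutta-formula}
\chi_\infty(F)=\sum_{\dim R/\fp=d}\frac{\ell(R_\fp)}{[S_\fp:R/\fp]}\cdot\chi_R(F\otimes_RS_\fp).
\end{equation}
\end{pp}

We need a counterpart of this invariance argument for perfect complexes. It rests on the following facts.

\begin{pp}[Rational $K$-theory]\label{Kfacts}
We let $K$ denote nonconnective $K$-theory and let $KH$ denote homotopy $K$-theory. On Noetherian schemes, both satisfy Zariski descent and localization with supports, see \cite{TT90} and \cite{Wei89}. We set $NK(X):=\mathrm{cofib}(K(X)\to K(\mathbb{A}^1_X))$.
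\begin{enumerate}[label={\upshape(\arabic*)}]
\item For every ring $B$, we have $NK_*(B)\otimes\bQ\cong NK_*(B\otimes\bQ)$, see \cite{Wei81}.
\item On excellent Noetherian schemes of finite dimension, $KH\otimes\bQ$ satisfies descent for $h$-hypercovers. Indeed, $KH$ is represented by the motivic spectrum $\mathrm{KGL}$ by \cite{Cis13}, and $\mathrm{KGL}_\bQ$ is a Beilinson motive, so \cite[14.3.4]{CD19} applies.
\end{enumerate}
\end{pp}

\begin{prop}\label{K0}
Let $(A,\fm)$ be a complete regular local ring of residue characteristic $p>0$ with a regular system of parameters $x$, and let $S$ be a quasi-Galois cover of $A$. Let $K_0^\fm(S)$ be the Grothendieck group of perfect $S$-complexes with homology of finite length. The $\bQ$-vector space $(K_0^\fm(S)_\bQ)^G$ is spanned by the class of $K(x;S)$.
\end{prop}

\begin{proof}
For an $A$-scheme $Z$ of finite type, let $Z_0$ be its closed fiber. Since $Z$ and $Z\setminus Z_0$ have the same base change to $\bQ$, \S\ref{Kfacts}~(1) and Zariski descent show that $NK(Z\text{ on }Z_0)_\bQ=0$. This also applies to the affine spaces over $Z$, so
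\[
E(Z):=K(Z\text{ on }Z_0)_\bQ\simeq KH(Z\text{ on }Z_0)_\bQ .
\]
Thus, by \S\ref{Kfacts}~(2), the functor $E$ satisfies descent for $h$-hypercovers.

Set $X:=\Spec A$ and $Y:=\Spec S$. The maps $Y\to X$ and $G\times Y\to Y\times_XY$ are finite and surjective, so $X$ is the quotient of $Y$ by $G$ as an $h$-sheaf of sets. The free $h$-sheaf of $\bQ$-vector spaces on $X$ is then the direct summand of that on $Y$ cut out by the idempotent $\frac1{|G|}\sum_{\sigma}\sigma$. By mapping these sheaves to $E$, we get
\[
K_0^\fm(A)_\bQ\xrightarrow{\ \sim\ }(K_0^\fm(S)_\bQ)^G .
\]
Since $A$ is regular, the source is spanned by the class of $A/\fm\simeq K(x;A)$.
\end{proof}

\section{The inequality over a quasi-Galois cover}

The goal of this section is Theorem \ref{key}, which is the St\"uckrad--Vogel inequality over a quasi-Galois cover with an explicit constant. We first review the length function that its proof uses.

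\begin{pp}[Normalized length]\label{nl}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $(A,\fm)$ be either $k[[x_1,\dots,x_d]]$ or $W(k)[[x_2,\dots,x_d]]$, with $x_1:=p$ in the second case. Set $A_e:=A[x_1^{1/p^e},\dots,x_d^{1/p^e}]$, and let $A_\infty$ be the $p$-adic completion of $\bigcup_eA_e$. It is a perfectoid ring that is flat over each $A_e$. An $A_\infty$-module is \emph{torsion} if each of its elements is killed by a power of $\fm$.

Faltings' normalized length (see \cite{Fal02} and \cite{CLMST}) assigns a value $\lambda(N)\in[0,\infty]$ to each torsion module $N$. It is additive in short exact sequences, $\lambda(N)$ is the supremum of the values on the finitely generated submodules of $N$, and
\[
\lambda(N_e\otimes_{A_e}A_\infty)=p^{-ed}\,\ell_{A_e}(N_e)\quad\text{for every $A_e$-module $N_e$ of finite length.}
\]
It follows that $\lambda(\varinjlim N_j)\le\liminf\lambda(N_j)$ for every sequence $N_1\to N_2\to\cdots$ of torsion modules. We call $N$ \emph{null} if $\lambda(N)=0$.
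\end{pp}

\begin{pp}[Perfectoidization]\label{perfd}
Assume that $A$ has mixed characteristic, let $A\subset T$ be a finite extension of domains, and choose a nonzero $g\in A$ such that $T[1/g]$ is \'etale over $A[1/g]$. Set
\[
T_\perfd:=(T\otimes_AA_\infty)_\perfd\quad\text{and}\quad I:=\ker(A_\infty\to(A_\infty/g)_\perfd).
\]
We will use the following results.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item The rings $A_\infty/I$ and $T_\perfd$ are perfectoid, and $T_\perfd/p$ is almost finite projective over $A_\infty/p$ with respect to $I$, see \cite[7.4 and 10.9]{BS22}.
\item We have $\lambda(T_\perfd/xT_\perfd)=[T:A]$: the perfectoid Hilbert--Kunz multiplicity of a parameter ideal is its Hilbert--Samuel multiplicity, see \cite[4.0.18]{CLMST}.
\end{enumerate}
\end{pp}

The next lemma is known from \cite{CLMST}; we include its short proof.

\begin{lem}\label{almost}
In the setting of \S\ref{perfd}, every torsion module that is killed by $I$ is null.
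\end{lem}

\begin{proof}
By d\'evissage, it suffices to show that $\Lambda/I\Lambda$ is null, where
\[
\Lambda:=A_\infty/xA_\infty\cong k[X_1^{1/p^\infty},\dots,X_d^{1/p^\infty}]/(X_1,\dots,X_d).
\]
The tilt $A_\infty^\flat$ is the $X_1$-adic completion of the perfection of $k[[X_1,\dots,X_d]]$, so its elements are formal sums of monomials. The surjection $A_\infty^\flat\to(A_\infty/I)^\flat$ is not an isomorphism because $I\ne0$. Choose an $f\ne0$ in its kernel, and let $D$ be the degree of some monomial that occurs in $f$. The kernel contains each $f^{1/p^e}$, so for large $e$ the ideal $I\Lambda$ contains an $h$ in which a monomial of degree $D/p^e<1$ occurs.

Let $X^\alpha$ be the smallest monomial of $h$ in the degree lexicographic order. The elements $X^\beta h$ with $\beta_i<1-\alpha_i$ for all $i$ have distinct smallest monomials. By counting them at a finite level, we get $\lambda(h\Lambda)\ge\prod_i(1-\alpha_i)\ge1-D/p^e$. Since $\lambda(\Lambda)=1$, the claim follows by letting $e$ grow.
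\end{proof}

\begin{prop}\label{P}
For $A$ as in \S\ref{nl} and a quasi-Galois cover $S$ of $A$, there is an $(S\otimes_AA_\infty)$-algebra $P$ with an $A_\infty$-linear action of $G$ compatible with the one on $S$ such that
\[
0<\lambda(P/xP)<\infty\quad\text{and}\quad\lambda(H_i(x;P))=0\ \text{ for }i>0 .
\]
\end{prop}

\begin{proof}
In characteristic $p$, we let $P$ be the perfection of $S$, on which $G$ acts by functoriality. The ring $A_\infty$ is the perfection of $A$, and $P=\varinjlim_eS\otimes_{A,\,\iota_e}A_\infty$, where $\iota_e\colon A\cong A_e\subset A_\infty$ extracts $p^e$-th roots. Therefore,
\[
\lambda(H_i(x;P))\le\liminf_{q=p^e}\ q^{-d}\,\ell_A(\Tor_i^A(A/(x^q),S)).
\]
The $\Tor$ in question is a subquotient $Z/Z'$ of $(A/(x^q))^{\oplus b}$ with $b$ independent of $q$, so the right side is finite. For $i>0$, this subquotient is killed by a nonzero $g\in A$ that does not depend on $q$, because $S$ is generically free. The kernel and the cokernel of an endomorphism of a module of finite length have the same length, so
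\[
\ell(Z/Z')\le\ell(Z/gZ)=\ell(0:_Zg)\le b\cdot\ell(A/(g,x^q))=O(q^{d-1}).
\]
Thus, $H_i(x;P)$ is null for $i>0$. The map $A\to S$ splits $A$-linearly by \cite{Hoc73}, so $A_\infty/xA_\infty$ injects into $P/xP$, and $\lambda(P/xP)\ge1$.

In mixed characteristic, we set $P:=\prod_\fq(S/\fq)_\perfd$, where $\fq$ ranges over the primes of $S$ above the generic point of $\Spec A$. The group $G$ permutes these primes and acts on $P$ by functoriality. By \S\ref{perfd}~(2), we have $0<\lambda(P/xP)<\infty$. By \S\ref{perfd}~(1) and Lemma \ref{almost}, the modules
\[
H_i(x_2,\dots,x_d;P/p)\cong\Tor_i^{A_\infty/p}(A_\infty/xA_\infty,P/p)
\]
are null for $i>0$. Perfectoid rings are reduced, so $0:_Pp$ is killed by every $p^{1/p^e}$, and hence all the $H_i(x_2,\dots,x_d;0:_Pp)$ are null. These two statements imply that $H_i(x;P)$ is null for $i>0$.
\end{proof}

\begin{thm}\label{key}
Let $A$ be an unramified regular local ring of dimension $d$, let $S$ be a quasi-Galois cover of $A$ of rank $r$ and width $\le n$, and let $F=(F_d\to\dots\to F_0)$ be a complex of finite free $S$-modules with homology of finite length. Then
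\[
\chi_A(F)\ge\frac rn\cdot\ell_A(H_0(F)).
\]
\end{thm}

\begin{proof}
We may base change along a flat local map under which the maximal ideal generates the maximal ideal. Thus, we assume that $(A,\fm)$ is complete with an algebraically closed residue field $k$. We set $C:=H_0(F)$.

\smallskip
\emph{The case when $k$ has characteristic $p>0$.} The ring $A$ is as in \S\ref{nl}. We choose $P$ as in Proposition \ref{P} and set $\rho:=\lambda(P/xP)$. Since $H_i(x;P)=\Tor_i^A(k,P)$, induction on the length shows that every $A$-module $N$ of finite length satisfies
\begin{equation}\label{flat}
\lambda(N\otimes_AP)=\rho\cdot\ell_A(N)\quad\text{and}\quad\lambda(\Tor_i^A(N,P))=0\ \text{ for }i>0 .
\end{equation}

Let $E$ be a perfect $S$-complex with homology of finite length. For large $t$, each $x_i^t$ acts as zero on $E$ in the derived category, so $E\Lotimes_SP$ is a direct summand of $E\Lotimes_SK(x^t;P)$. By \eqref{flat}, its homology has finite normalized length. We obtain a homomorphism
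\[
\chi_\lambda\colon K_0^\fm(S)\to\mathbb{R},\qquad E\mapsto\sum_i(-1)^i\lambda(H_i(E\Lotimes_SP)).
\]
It is $G$-invariant because $G$ acts $A_\infty$-linearly on $P$, and it sends $K(x;S)$ to $\rho$. The homomorphism $\chi_A$ is also $G$-invariant, and it sends $K(x;S)$ to $r$. By applying Proposition \ref{K0} to $\sum_{\sigma\in G}\sigma^*[F]$, we find that
\begin{equation}\label{compare}
\chi_A(F)/r=\chi_\lambda(F)/\rho .
\end{equation}

By \eqref{flat}, the modules $H^j_\fm(P)=\varinjlim_tH_{d-j}(x^t;P)$ are null for $j<d$. Since $F$ is supported above $\fm$, we have $F\otimes_SP\simeq F\otimes_SR\Gamma_\fm(P)$, so the cone of the map
\[
F\otimes_SP\to F\otimes_SH^d_\fm(P)[-d]
\]
has null homology. The target has no terms in positive homological degrees, so $H_i(F\otimes_SP)$ is null for $i>0$. Consequently, $\chi_\lambda(F)=\lambda(C\otimes_SP)$. Lemma \ref{average}, \eqref{flat}, and \eqref{compare} now give
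\[
\rho\cdot\ell_A(C)=\lambda(C\otimes_AP)\le n\cdot\lambda(C\otimes_SP)=\frac{n\rho}{r}\cdot\chi_A(F).
\]
Since $0<\rho<\infty$, this is the desired inequality.

\smallskip
\emph{The case when $k$ has characteristic $0$.} We have $A=k[[x_1,\dots,x_d]]$. We will construct $A'$, $S'$, and $F'$ of positive characteristic with the same $d$, $r$, $n$, $\chi$, and $\ell(H_0)$.

Choose a $k$-basis of $C$ in which the $x_i$ act by strictly upper triangular matrices, and let $k_0\subset k$ be the subring generated by the entries. The matrices define a $k_0[x]$-module $C_0$ that is an iterated extension of $\ell_A(C)$ copies of $k_0[x]/(x)$ and satisfies $C_0\otimes_{k_0[x]}A\cong C$.

The map $\bZ[x]\to A$ is regular, so, by Popescu's theorem \cite{Pop86}, the ring $A$ is a filtered colimit of smooth $\bZ[x]$-algebras $B$. For a sufficiently large $B$, we may find:
\begin{enumerate}[label={\upshape(\arabic*)}]
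\item a finite $B$-algebra $S_B$ with a $G$-action and elements satisfying \eqref{width} that descend those of $S$;
\item a complex $F_B$ of finite free $S_B$-modules in degrees $0,\dots,d$ that descends $F$ and on which a power of each $x_i$ is null-homotopic;
\item a lift $k_0\to B$ of $k_0\to A$ and an isomorphism $H_0(F_B)\cong C_0\otimes_{k_0[x]}B$;
\item a complex $L_B$ of finite free $B$-modules with $H_0(L_B)\cong S_B$ that descends a finite free $A$-resolution of $S$.
\end{enumerate}
Let $\fq\subset B$ be the preimage of $\fm$, and take a Cohen factorization $B_\fq\to B_1\twoheadrightarrow A$. Both $B_1$ and $A$ are regular, so the kernel of $B_1\to A$ is generated by a regular sequence. Since $L_B\otimes_BA$ has no higher homology, the Nakayama lemma shows that the same holds for $L_B\otimes_BB_1$, and hence, by faithful flatness, for $(L_B)_\fq$.

After inverting an element of $B\setminus\fq$, we may therefore assume that $L_B$ resolves $S_B$, so that $S_B\Lotimes_BA\simeq S$. In the same way, we arrange that the regular ring $B/(x)$ be a domain and, by generic flatness, that $S_B$ be flat over $\bZ$.

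Since $B/(x)$ is a nonzero $\bZ$-algebra of finite type, there is a prime $p$ with $B/(p,x)\ne0$. Let $A'$ be the localization of $B/p$ at a minimal prime over $(x)$. By smoothness, $A'$ is regular, with $x$ as a regular system of parameters. Set $S':=S_B\otimes_BA'$ and $F':=F_B\otimes_BA'$. The $\bZ$-flatness of $S_B$ gives $S_B\Lotimes_BA'\simeq S'$, so $L_B\otimes_BA'$ resolves $S'$. Thus, $S'$ has rank $r$, and it is a quasi-Galois cover of $A'$ of width $\le n$. By (2), the homology of $F'$ has finite length. By (3) and the regularity of $x$ on $A'$, we have $\ell_{A'}(H_0(F'))=\ell_A(C)$.

It remains to compare the Euler characteristics. For a finite $B/(x)$-module $N$, we have $N\Lotimes_BA\simeq N\Lotimes_{B/(x)}A/(x)$, and likewise for $A'$. Since $N$ is perfect over the domain $B/(x)$, it follows that
\[
\chi_A(N\Lotimes_BA)=\operatorname{rank}_{B/(x)}(N)=\chi_{A'}(N\Lotimes_BA').
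\]
The homology modules of $F_B$ are iterated extensions of such $N$, whereas $F_B\Lotimes_BA\simeq F$ and $F_B\Lotimes_BA'\simeq F'$. Thus, $\chi_A(F)=\chi_{A'}(F')$, and we conclude by the first case.
\end{proof}

\section{Control of the homology by its lowest term}

Theorem \ref{key} only bounds $H_0$, and only after a finite extension of the ring. In this section, we remove both limitations. The second one is handled by a d\'evissage that goes back to Gruson.

\begin{lem}\label{gruson}
For finite modules $M$ and $N$ over a Noetherian ring $R$ with $\Supp N\subset\Supp M$, there is a $c>0$ such that
\[
\ell_{R'}(C\otimes_RN)\le c\cdot\ell_{R'}(C\otimes_RM)
\]
for every $R$-algebra $R'$ and every $R'$-module $C$ of finite length.
\end{lem}

\begin{proof}
The left side is subadditive in $N$. By Noetherian induction, we may assume that $N=R/\fp$ for a prime $\fp$ and that the claim holds for the proper quotients of $R/\fp$. The $R/\fp$-module $M/\fp M$ has positive rank, so there is a nonzero map $M\to R/\fp$. Its cokernel $N'$ satisfies the claim, and $\ell(C\otimes N)\le\ell(C\otimes M)+\ell(C\otimes N')$.
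\end{proof}

When $R'=R$ is local and $C$ is cyclic, the constant may be chosen independently of $M$, see \cite[Theorem 4.4]{KMQSY}. For general $C$, this fails already on the quadric cone.

\begin{eg}\label{quadric}
Grade $T:=k[x_0,x_1,y_0,y_1]$ by $\deg x_i=1$ and $\deg y_j=-1$, and set $R:=T_0=k[x_iy_j]$. For $t\ge1$, the $R$-module $M:=T_t$ is torsion free of rank $1$. Let $V_j\subset k[x_0,x_1]$ and $W_j\subset k[y_0,y_1]$ be the spaces of forms of degree $j$, and set
\[
C:=\textstyle\bigoplus_{j=0}^tV_{t-j}^*\otimes_kW_j,
\]
where the $x_i$ act by contraction and the $y_j$ act by multiplication. We claim that
\[
\ell(C)=\tbinom{t+3}{3}\quad\text{and}\quad\ell(C\otimes_RM)=(t+1)^2 .
\]
The first equality is a count of monomials. For the second, we grade by the degree in $y$. Then $R$ is standard graded, and $M$ and $C$ are generated in degree $0$ by $V_t$ and $V_t^*$. It suffices to show that $(C\otimes_RM)_1=0$. This space is the tensor product of $W_1$ with the dual of the space of pairs of linear maps $\psi\colon V_t\to V_{t-1}$ and $\psi'\colon V_{t+1}\to V_t$ with $\psi'(x_iv)=x_i\psi(v)$. For such a pair, $x_0\psi(x_1w)=x_1\psi(x_0w)$ for $w\in V_{t-1}$, so $x_0^t\psi(x_1^t)=x_1^t\psi(x_0^t)$. For degree reasons, $\psi(x_0^t)=0$, and then $\psi$ and $\psi'$ vanish. Thus, $\ell(C\otimes_RM)/\ell(C)\to0$ as $t\to\infty$.
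\end{eg}

We turn to the higher homology. The following proposition combines two ideas from tight closure theory: the higher homology of a short complex is phantom in the sense of Hochster--Huneke \cite{HH93}, and big Cohen--Macaulay modules are solid and remain so after base change, as observed by Hochster \cite{Hoc94}.

\begin{prop}\label{ann}
Let $(R,\fm)$ be a complete, equidimensional Noetherian local ring of dimension $d$. Let $R\to R'$ range over the Cohen--Macaulay extensions, and let $F$ range over the short $R'$-complexes.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For every $R$-module $N$, we have $H_i(F\otimes_RN)=0$ for $i>d$.
\item For every prime $\fp\subset R$, there is a $g\in R\setminus\fp$ that for all $R'$, $F$, and $i$ kills the kernel of
\[
H_i(F\otimes_RR/\fp)\to\Tor_i^R(H_0(F),R/\fp).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ be a system of parameters of $R$, and let $z_1,\dots,z_s\in R'$ lift a system of parameters of $R'/\fm R'$, so that $\dim R'=d+s$. The sequence $z$ is regular and its successive quotients are $R$-flat (see \cite[22.5]{Mat86}), so $z$ is weakly regular on $R'\otimes_RN$ for every $N$. Moreover, since $F$ is supported at the maximal ideal $\fm'$ of $R'$,
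\begin{equation}\label{lc}
F\otimes_RN\simeq F\otimes_{R'}R\Gamma_{\fm'}(R'\otimes_RN).
\end{equation}
The local cohomology on the right vanishes in degrees $<s$, and (a) follows.

For (b), choose a minimal prime $\fp_0\subset\fp$ and set $R_0:=R/\fp_0$. By equidimensionality, $x$ is a system of parameters of $R_0$. By \cite{Hoc75} and \cite{And18}, there is an $R_0$-module $B$ with $B\ne xB$ on which $x$ is a regular sequence. The Matlis dual $\omega$ of $H^d_\fm(R_0)$ is a finite, torsion free $R_0$-module. The Matlis dual of the nonzero module $H^d_\fm(B)\cong H^d_\fm(R_0)\otimes_{R_0}B$ is $\Hom_R(B,\omega)$. Thus, $B$ surjects onto a nonzero submodule $J\subset\omega$. Since $J$ is finite and $J_\fp\ne0$, there is a nonzero map $J\to R/\fp$. In this way, we obtain $R$-linear maps
\[
R\to B\to R/\fp
\]
whose composition sends $1$ to the class of some $g\in R\setminus\fp$.

The sequence $x,z$ is weakly regular on $R'\otimes_RB$, so, by \eqref{lc}, the homology of $F\otimes_RB$ is concentrated in degree $0$. Therefore, the composition $\tau_{\ge1}F\to F\to F\otimes_RB$ vanishes in $D(R)$. By composing further with $B\to R/\fp$ and using adjunction, we find that $g$ kills the map
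\[
(\tau_{\ge1}F)\Lotimes_RR/\fp\to F\otimes_RR/\fp
\]
in $D(R/\fp)$. The cone of this map is $H_0(F)\Lotimes_RR/\fp$, so its image on $H_i$ is the kernel in (b).
\end{proof}

\begin{thm}\label{higher}
For a Noetherian local ring $R$ with $\widehat R$ equidimensional and a finite $R$-module $M$, there is an integer $c>0$ such that for every Cohen--Macaulay extension $R\to R'$ and every short $R'$-complex $F$,
\[
\sum_i\ell_{R'}(H_i(F\otimes_RM))\le c\cdot\ell_{R'}(H_0(F))\quad\text{and}\quad(\Ann_{R'}H_0(F))^c\cdot H_*(F\otimes_RM)=0 .
\]
\end{thm}

\begin{proof}
We may complete $R$ and $R'$. The terms of $F$ are $R$-flat, so the modules $M$ for which the claim holds are closed under extensions. By Noetherian induction, we may assume that $M=R/\fp$ and that the claim holds for $M':=R/(\fp,g)$, where $g$ is as in Proposition \ref{ann}~(b).

The exact sequence $0\to M\xrightarrow{g}M\to M'\to0$ shows that the $g$-torsion of $H_i(F\otimes_RM)$ is a quotient of $H_{i+1}(F\otimes_RM')$. Thus, $H_i(F\otimes_RM)$ is an extension of a submodule of $\Tor_i^R(H_0(F),M)$ by a subquotient of $H_{i+1}(F\otimes_RM')$. This $\Tor$ is a subquotient of $H_0(F)^{\oplus b_i}$, where $b_i$ is the $i$-th Betti number of $M$. By Proposition \ref{ann}~(a), only $i\le d$ matters, so it suffices to add $b_0+\dots+b_d$ to the constant for $M'$.
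\end{proof}

\section{The inequality over an equidimensional ring}

We now combine Theorems \ref{key} and \ref{higher} into a relative statement, from which the remaining results follow.

\begin{thm}\label{main-pf}
Let $(R,\fm)$ be a complete, equidimensional Noetherian local ring, and for each minimal prime $\fp$ choose $A_\fp\subset R/\fp\subset S_\fp$ as in Example \ref{closure}. For every finite $R$-module $M$, there is a $c>0$ such that for every Cohen--Macaulay extension $R\to R'$ and every short $R'$-complex $F$, the numbers $\chi_{R'}(F\otimes_RS_\fp)$ are nonnegative and
\[
\sum_i\ell_{R'}(H_i(F\otimes_RM))\le c\cdot\sum_\fp\chi_{R'}(F\otimes_RS_\fp).
\]
\end{thm}

\begin{proof}
We may assume that $R'$ is complete. Let $r_\fp$ be the rank of $S_\fp$ over $A_\fp$, and let $n_\fp$ bound its width. It suffices to show that
\begin{equation}\label{goal}
\chi_{R'}(F\otimes_RS_\fp)\ge\frac{r_\fp}{n_\fp}\cdot\ell_{R'}(H_0(F)\otimes_RS_\fp).
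\end{equation}
Indeed, the support of $\bigoplus_\fp S_\fp$ is $\Spec R$, so Lemma \ref{gruson} then bounds $\ell_{R'}(H_0(F))$ in the desired way, and Theorem \ref{higher} gives the rest.

By equidimensionality and flatness, $\dim(R'/\fp R')=\dim R'$. Thus, for \eqref{goal}, we may replace $R$, $R'$, and $F$ by their reductions modulo $\fp$ and drop $\fp$ from the notation. Take a Cohen factorization $A\to A_1\twoheadrightarrow R'$, and set
\[
R_1:=R\otimes_AA_1\quad\text{and}\quad S_1:=S\otimes_AA_1 .
\]
The ring $A_1$ is unramified regular, and $S_1$ is a quasi-Galois cover of $A_1$ of rank $r$ and width $\le n$. Since $A$ and $R$ have the same residue field, $R_1$ is local. It is flat over $R$, its closed fiber $R_1/\fm R_1$ is the regular closed fiber of $A\to A_1$, and it surjects onto $R'$.

Both $R_1$ and $R'$ are $R$-flat, so the minimal free $R_1$-resolution of $R'$ reduces modulo $\fm$ to the minimal free resolution of $R'/\fm R'$ over $R_1/\fm R_1$. Since $R'/\fm R'$ is Cohen--Macaulay, the Auslander--Buchsbaum formula shows that its length is
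\[
\dim(R_1/\fm R_1)-\dim(R'/\fm R')=\dim A_1-\dim R' .
\]
Consequently, $F$ is quasi-isomorphic over $R_1$ to a complex $E$ of finite free $R_1$-modules in degrees $0,\dots,\dim A_1$. The terms of $E$ and of $F$ are $R$-flat, so
\[
E\otimes_{R_1}S_1\cong E\otimes_RS\simeq F\otimes_RS .
\]
The length of an $R'$-module is the same over $R'$ and over $A_1$, so \eqref{goal} is Theorem \ref{key} for the complex $E\otimes_{R_1}S_1$.
\end{proof}

\begin{cor}\label{dutta-pf}
In Theorem \ref{main}, {\upshape(i)} implies {\upshape(iii)}, and {\upshape(iii)} implies {\upshape(ii)}.
\end{cor}

\begin{proof}
For the first implication, we complete $R$ and apply Theorem \ref{main-pf} with $R'=R$. By \eqref{dutta-formula}, the number $\chi_\infty(F)$ is a linear combination of the nonnegative $\chi(F\otimes_RS_\fp)$ with fixed positive coefficients. For the second implication, we take $M=R$.
\end{proof}

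\begin{cor}\label{bc-pf}
For $R$ and $M$ as in Theorem \ref{SV}, the numbers $n(M\otimes_RR')$ are bounded as $R\to R'$ ranges over the Cohen--Macaulay extensions.
\end{cor}

\begin{proof}
We may reduce modulo $\Ann M$ and complete, so that $R$ is complete and equidimensional with $\Supp M=\Spec R$. Set $M':=M\otimes_RR'$, and let $I\subset R'$ be primary to the maximal ideal. After enlarging the residue field of $R'$, which changes neither $\ell(M'/IM')$ nor $e(I,M')$, we may assume that $I$ has a reduction generated by a system of parameters $y$. The complex $F:=K(y;R')$ is short.

The function $N\mapsto\chi_{R'}(F\otimes_RN)$ is additive on finite $R$-modules. It vanishes when $\dim N<\dim R$, because then $\dim(N\otimes_RR')<\dim R'$. Therefore,
\[
e(I,M')=\chi_{R'}(F\otimes_RM)=\sum_\fp\frac{\ell(M_\fp)}{[S_\fp:R/\fp]}\cdot\chi_{R'}(F\otimes_RS_\fp),
\]
with positive coefficients that do not depend on $R'$. Since $\ell(M'/IM')\le\ell(H_0(F\otimes_RM))$, Theorem \ref{main-pf} gives the claim.
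\end{proof}

It is not enough for $n(R'/\fm R')$ to be close to its Cohen--Macaulay value $1$.

\begin{eg}\label{no-bound}
Let $k$ be an infinite field, fix an integer $b\ge1$, and let $N\ge1$ vary. Set $A:=k[[u,v]]$ and $\fa:=(u,v)^N$, and let $R':=A\oplus\fa$ be the trivial square-zero extension of $A$ by $\fa$. Then
\[
n(R')\ge\frac{\ell(R'/(u,v)R')}{e((u,v),R')}=\frac{N+2}{2}.
\]
The map $R:=k[[t]]\to R'$ with $t\mapsto u^{bN}$ is flat and local, and $n(R)=1$. We claim that its closed fiber $\overline{R'}$ satisfies $n(\overline{R'})=1+\frac1{2b}$ for every $N$, which proves Theorem \ref{bc}~(b).

The ring $\overline{R'}$ has reduction $k[[v]]$ and generic length $2bN$. Its largest submodule of finite length is $u^{bN}A/u^{bN}\fa\cong A/\fa$. To compute $n(\overline{R'})$, it suffices to consider the ideals generated by a parameter $y$. Let $f\in A$ lift the image of $y$ in $A/(u^{bN})$, and let $j$ be the order of $f(0,v)$. Then $e(y,\overline{R'})=2bNj$ and
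\[
\ell(\overline{R'}/y)-e(y,\overline{R'})=\ell(0:_{\overline{R'}}y)=\ell(A/(\fa,f))\le Nj,
\]
with equality for $y=v$. The claim follows.
\end{eg}

\begin{pp}[Proof of Corollary \ref{serre}]\label{serre-pf}
We may assume that $Q$ is complete. The ring $R:=Q/\Ann N$ is equidimensional, and the minimal free resolution $L$ of $M$ has length $\dim Q-\dim M=\dim R$. Thus, $F:=L\otimes_QR$ is short, with $H_i(F\otimes_RN)=\Tor_i^Q(M,N)$. By the vanishing theorem of Roberts and Gillet--Soul\'e (see \cite{Rob98} and \cite{GS87}), we have $\chi(F\otimes_RN')=0$ for every finite $R$-module $N'$ with $\dim N'<\dim R$. Therefore,
\[
\chi(F\otimes_RN)=\sum_\fp\frac{\ell(N_\fp)}{[S_\fp:R/\fp]}\cdot\chi(F\otimes_RS_\fp),
\]
and Theorem \ref{main-pf} applies. \qed
\end{pp}

\begin{pp}[Proof of Corollary \ref{frob}]\label{frob-pf}
We may complete $R$, present it as a quotient of a power series ring, and extend the field of coefficients to its algebraic closure. This preserves equidimensionality and all the numbers in question.

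For (a), fix a minimal prime $\fp$, and let $S:=S_\fp$ have rank $r$ and width $\le n$ over $A:=A_\fp$. Set $C':=C\otimes_RS$. The finite $S$-module $P:=\varphi^e_*S$ carries a compatible $G$-action and has rank $rp^{ed}$ over $A$. The first partial Euler characteristic of $\Tor^A_*(C',P)$ is nonnegative by Serre's theorem for regular rings that contain a field, see \cite{Ser65}. Together with Lemma \ref{average}, this gives
\[
rp^{ed}\,\ell(C')\le\ell(C'\otimes_AP)\le n\cdot\ell(C'\otimes_SP)=n\cdot\ell((\varphi^{e*}C)\otimes_RS)\le n\mu\cdot\ell(\varphi^{e*}C),
\]
where $\mu$ is the number of generators of the $R$-module $S$. We conclude by summing over $\fp$ and applying Lemma \ref{gruson}.

For (b), let $\alpha_i\in G_0(R)_\bQ$ be the class with $\tau(\alpha_i)=\tau_i(R)$. We have $\ch_i(\varphi^{e*}F)=p^{ei}\ch_i(F)$ (see \cite{Rob98}), so \eqref{RR} gives
\[
\chi(\varphi^{e*}F)=p^{ed}\chi_\infty(F)+\sum_{i<d}p^{ei}\chi(F\otimes\alpha_i).
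\]
Each $\alpha_i$ is a fixed linear combination of classes of finite modules, so Theorem \ref{main}~(iii) bounds $\lvert\chi(F\otimes\alpha_i)\rvert$ by a fixed multiple of $\chi_\infty(F)$. \qed
\end{pp}

It remains to see that equidimensionality is necessary. This is essentially \cite[Theorem 1]{SV96}; we give an argument that produces systems of parameters for every residue field.

\begin{prop}\label{converse}
For a Noetherian local ring $(R,\fm)$ with $\widehat R$ not equidimensional, there are systems of parameters $y$ with a fixed $e(y,R)$ and an arbitrarily large $\ell(R/(y))$. In particular, in Theorem \ref{main}, {\upshape(ii)} implies {\upshape(i)}.
\end{prop}

\begin{proof}
Every parameter ideal of $\widehat R$ is generated by a system of parameters of $R$, so we may assume that $R$ is complete. Set $d:=\dim R$, and let $\fa$ be the intersection of the primes $\fp$ with $\dim R/\fp=d$. By assumption, the open $\Spec R\setminus V(\fa)$ of the punctured spectrum is nonempty, so it contains a prime $\fr$ with $\dim R/\fr=1$. The ideal $\fa+\fr$ is $\fm$-primary, so some $r_1,\dots,r_d\in\fr$ form a system of parameters of $R/\fa$.

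For $N\ge1$, we use prime avoidance to successively choose $y_i\in r_i+\fa\fm^N$ outside those minimal primes over $(y_1,\dots,y_{i-1})$ that do not contain $\fa$. A prime that contains $y_1,\dots,y_d$ but not $\fa$ would have height $\ge d$, so it would be $\fm$, which does contain $\fa$. Thus, every prime over $(y)$ contains $\fa+(r_1,\dots,r_d)$, and $y$ is a system of parameters. The multiplicity $e(y,R)$ depends only on $y$ modulo $\fa$, so it does not depend on $N$, whereas
\[
\ell(R/(y))\ge\ell(R/(\fr+\fm^N))\ge N. \qedhere
\]
\end{proof}

\begin{thebibliography}{KMQSY}

\bibitem[AFH94]{AFH94} L. L. Avramov, H.-B. Foxby, and B. Herzog, \emph{Structure of local homomorphisms}, J. Algebra \textbf{164} (1994), 124--145.

\bibitem[And18]{And18} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES \textbf{127} (2018), 71--93.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Alg\`ebre commutative}, chapitres 5 \`a 7.

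\bibitem[BS22]{BS22} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem[CD19]{CD19} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[Cis13]{Cis13} D.-C. Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. \textbf{177} (2013), 425--448.

\bibitem[CLMST]{CLMST} H. Cai, S. Lee, L. Ma, K. Schwede, and K. Tucker, \emph{Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an application to local fundamental groups}, arXiv:2209.04046.

\bibitem[Dut83]{Dut83} S. P. Dutta, \emph{Frobenius and multiplicities}, J. Algebra \textbf{85} (1983), 424--448.

\bibitem[Fal02]{Fal02} G. Faltings, \emph{Almost \'etale extensions}, Ast\'erisque \textbf{279} (2002), 185--270.

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

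\bibitem[GS87]{GS87} H. Gillet and C. Soul\'e, \emph{Intersection theory using Adams operations}, Invent. Math. \textbf{90} (1987), 243--277.

\bibitem[HH93]{HH93} M. Hochster and C. Huneke, \emph{Phantom homology}, Mem. Amer. Math. Soc. \textbf{103} (1993), no.~490.

\bibitem[Hoc73]{Hoc73} M. Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.

\bibitem[Hoc75]{Hoc75} M. Hochster, \emph{Topics in the homological theory of modules over commutative rings}, CBMS Regional Conf. Ser. in Math. \textbf{24}, Amer. Math. Soc., 1975.

\bibitem[Hoc94]{Hoc94} M. Hochster, \emph{Solid closure}, Contemp. Math. \textbf{159} (1994), 103--172.

\bibitem[IMW22]{IMW22} S. B. Iyengar, L. Ma, and M. E. Walker, \emph{Multiplicities and Betti numbers in local algebra via lim Ulrich points}, Algebra Number Theory \textbf{16} (2022), 1213--1257.

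\bibitem[KMQSY]{KMQSY} P. Klein, L. Ma, P. H. Quy, I. Smirnov, and Y. Yao, \emph{Lech's inequality, the St\"uckrad--Vogel conjecture, and uniform behavior of Koszul homology}, Adv. Math. \textbf{347} (2019), 442--472; arXiv:1808.01051.

\bibitem[KR00]{KR00} K. Kurano and P. C. Roberts, \emph{Adams operations, localized Chern characters, and the positivity of Dutta multiplicity in characteristic $0$}, Trans. Amer. Math. Soc. \textbf{352} (2000), 3103--3116.

\bibitem[Kur01]{Kur01} K. Kurano, \emph{On Roberts rings}, J. Math. Soc. Japan \textbf{53} (2001), 333--355.

\bibitem[Ma26]{Ma26} L. Ma, \emph{A short proof of Serre positivity}, arXiv:2611.31796.

\bibitem[Mat86]{Mat86} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Positivity of Serre's intersection multiplicity}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Pop86]{Pop86} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

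\bibitem[Rob89]{Rob89} P. Roberts, \emph{Intersection theorems}, Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. \textbf{15}, Springer, 1989, 417--436.

\bibitem[Rob98]{Rob98} P. Roberts, \emph{Multiplicities and Chern classes in local algebra}, Cambridge Univ. Press, 1998.

\bibitem[Ser65]{Ser65} J.-P. Serre, \emph{Alg\`ebre locale. Multiplicit\'es}, Lecture Notes in Math. \textbf{11}, Springer, 1965.

\bibitem[SV96]{SV96} J. St\"uckrad and W. Vogel, \emph{On composition series and new invariants of local algebra}, 1996.

\bibitem[TT90]{TT90} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[Wei81]{Wei81} C. A. Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, Lecture Notes in Math. \textbf{854}, Springer, 1981, 466--493.

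\bibitem[Wei89]{Wei89} C. A. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. \textbf{83} (1989), 461--488.

\end{thebibliography}

\end{document}
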